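\documentclass[aps,prl,reprint,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{An Irreducible Inflaton Remnant and the Freeze-in Window of Higgs-Portal Reheating}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A stable inflaton that reheats the Universe through the coupling $\sigma\phi^2|\Phi|^2$ is later regenerated by the plasma. It has been proposed that the regenerated quanta are the dark matter at $\sigma\simeq10^{-10}$, smaller couplings being allowed. This presumes that the original inflaton population has disappeared. Within homogeneous kinetic theory, we derive a sharp lower bound on the population that survives. The bound holds for every momentum distribution, needs no model of preheating or fragmentation, and involves the plasma only through the spectral function of $|\Phi|^2$. It gives an abundance that grows as $1/\sigma$ at weak coupling. With a leading-order estimate of the Standard Model spectral function, the remnant exceeds the observed dark matter density more than tenfold at the proposed coupling. Even if dissipation is four times stronger than estimated, the inflaton is overproduced for all $10^{-13}\le\sigma\le7\times10^{-8}$. A bare mass does not restore the freeze-in solution.
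\end{abstract}

\maketitle

{\it Introduction.---}
Reheating turns the energy of the inflaton into the plasma of the hot big bang, and thermal equilibrium then erases most traces of how this happened. A relic of the inflaton itself would be a rare exception. Kaneta, Takahashi and Watanabe pointed out that, for a potential $V\propto\phi^k$ with $k\ge4$ near its minimum, the inflaton becomes light and is regenerated from the plasma by the reheating coupling~\cite{KTW1,KTW2}. For the Higgs portal $\sigma\phi^2|\Phi|^2$, with $\Phi$ the Higgs doublet, they found overproduction at $10^{-10}\lesssim\sigma\lesssim2.7\times10^{-2}$. The lower end of this interval is a freeze-in dark matter solution, and smaller couplings are unconstrained by regeneration. Their calculation starts from zero abundance. For $k\ge6$ this is motivated by extrapolating the depletion of inflaton quanta found in Ref.~\cite{Garcia}. Other models of the inflaton as freeze-in dark matter are studied in Refs.~\cite{Tenkanen,Almeida}.

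The extrapolation is delicate, because a $Z_2$-odd inflaton can disappear only in pairs, and pair annihilation slows down as it proceeds~\cite{KLS}. Mukaida, Nakayama and Takimoto showed that damping proportional to the squared amplitude cannot remove a condensate completely, and estimated the coupling needed to thermalize it~\cite{MNT}. Tanin and Verner recently used such self-limiting damping to obtain an attractor for a spectator condensate~\cite{TV}. Thermal masses of feebly coupled Higgs-portal spectators are treated in Ref.~\cite{HMO}. Closest to our question, Lebedev and Yoon argued from lattice simulations of quartic and quadratic potentials, and from equipartition, that a non-thermal stable inflaton is overabundant~\cite{LY}. These works do not determine how far the plasma can deplete a general inflaton population for $k\ge6$, where the inflaton energy redshifts faster than radiation and the vacuum annihilation rate does not switch off.

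In this {\it letter}, we bound that depletion from above for an arbitrary momentum distribution, and combine it with regeneration in a single inequality. The inequality is exact within the kinetic equation. Its application to the Standard Model needs two integrals of a thermal spectral function, which we estimate at leading order and then allow to be larger. The excluded range of Refs.~\cite{KTW1,KTW2} is thereby extended downward by three decades, and their Higgs-portal freeze-in solution is removed.

\bigskip
{\it Inflaton population at reheating.---}
We consider, near the minimum,
\begin{align}
 V=\lambda M_P^4\left(\frac{\phi}{M_P}\right)^k+\frac12m_0^2\phi^2+\sigma\phi^2{\cal O},
 \quad {\cal O}=|\Phi|^2,
 \label{eq:V}
\end{align}
with even $k\ge6$, $m_0^2\ge0$ and $M_P=2.435\times10^{18}$~GeV. The model of Ref.~\cite{KTW1} has $m_0=0$ and, for the T-model~\cite{KL}, $\lambda\simeq7\times10^{-13}$ at $k=6$. As in that work, the portal is the only coupling to matter and there is no late entropy injection. At small amplitude the inflaton mass in the plasma is
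\begin{align}
 m(T)^2=m_0^2+\sigma v_T^2,\qquad v_T^2\equiv2\langle{\cal O}\rangle_T .
 \label{eq:mass}
\end{align}
Today it is $m_\phi=m(0)\ge\sqrt\sigma\,v$, where $v=246$~GeV. We express the yield $Y=n/s$, which counts both condensate and quanta, as
\begin{align}
 R\equiv\frac{m_\phi Y}{\xi},\qquad
 \xi\equiv\frac{\rho_{\rm DM}}{s}\bigg|_{\rm today}=4.4\times10^{-10}~{\rm GeV}.
\end{align}
Its present value is $R_0=\Omega_\phi h^2/0.12$~\cite{Planck}.

When the inflaton and radiation energy densities are equal, $Y=3T/(4\bar\omega)$, where $\bar\omega$ is the mean energy per quantum. Hence
\begin{align}
 R_{\rm reh}\gtrsim4\times10^{11}\sqrt\sigma\;T/\bar\omega .
 \label{eq:Rreh}
\end{align}
For $\sigma\ge10^{-13}$ this exceeds $100$ unless $\bar\omega\gtrsim10^3T$. The quanta of the model are far softer. The oscillation frequency and the momenta excited by self-resonance are of order $\sqrt{V''}$, and at equality
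\begin{align}
 \frac{\sqrt{V''}}{T}\simeq2.4\sqrt{k(k-1)}\,\lambda^{1/k}
 \left(\frac{\rho_\phi}{M_P^4}\right)^{\frac{k-4}{4k}}\lesssim0.03
\end{align}
for $k=6,8,10$. Scattering on the plasma gives at most thermal energies. A bare mass $m_0>T$ also leaves $R_{\rm reh}\simeq3T/(4\xi)\gg100$.

All that we use about reheating is that $R$ starts above $100$. Then either $R_0\ge100$, or there is a last time at which $R=100$. After that time the inflaton is a very small perturbation of a radiation-dominated Universe. We describe only this final stage by kinetic theory, and discuss its validity below.

\bigskip
{\it Bound on inflaton depletion.---}
Let $\varrho(\omega,k)\ge0$ be the imaginary part of the retarded correlator of ${\cal O}$ in the plasma, at frequency $\omega>0$ and momentum $k$. The portal annihilates two quanta with amplitude $\sigma/\sqrt{\omega_p\omega_q}$, where $\omega_p^2=p^2+m(T)^2$. The plasma absorbs their four-momentum with weight $2\varrho(1+n_B)$ and emits it with weight $2\varrho\,n_B$, where $n_B$ is the Bose function at energy $\omega_p+\omega_q$. At order $\sigma^2$, and to all orders in the couplings of the plasma, the golden rule gives
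\begin{align}
 \dot n+3Hn&=\int_{\bm p,\bm q}K\,\big[n_B(1+f_p+f_q)-f_pf_q\big],
 \label{eq:kin}\\
 K&=\frac{2\sigma^2\varrho(\omega_p+\omega_q,|\bm p+\bm q|)}{\omega_p\omega_q}.
\end{align}
Here $\int_{\bm p}=\int d^3p/(2\pi)^3$ and $f_p\ge0$ is the inflaton distribution. The bracket equals $n_B(1+f_p)(1+f_q)-(1+n_B)f_pf_q$, so all Bose factors are included. Elastic scattering changes $f_p$ but drops out of Eq.~(\ref{eq:kin}). A coherent condensate adds $(2\pi)^3n_c\delta^3(\bm p)$ to $f_p$ and halves the term in $n_c^2$, which can only reduce the loss. As a check, a free massless doublet in vacuum has $\varrho=1/(8\pi)$, and $K$ becomes the familiar threshold cross section $\sigma^2/(4\pi m^2)$.

If this vacuum value were kept while $m$ decreases with the amplitude, $K$ would grow without limit. Two properties of the plasma prevent this. The mass cannot fall below $\sqrt\sigma\,v_T$, and $\varrho$ vanishes linearly at small $\omega$, with a slope that is a friction coefficient~\cite{Laine,BN}. Let $\eta(T)$ and $\beta(T)$ be any non-negative functions such that
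\begin{align}
 \varrho(\omega,k)\le\eta\,\omega+\beta\,(\omega^2-k^2)\qquad(\omega>k).
 \label{eq:env}
\end{align}
The first term covers the transport peak, and the second the Higgs resonance and the continuum. The Cauchy--Schwarz inequality gives $m^2+pq\le\omega_p\omega_q$. The squared invariant mass of a pair, $2(m^2+\omega_p\omega_q-\bm p\cdot\bm q)$, is therefore at most $4\omega_p\omega_q$. Since also $1/\omega_p+1/\omega_q\le2/m$, every pair obeys
\begin{align}
 K\le\overline K\equiv\frac{4\sigma^2\eta}{m(T)}+8\sigma^2\beta .
 \label{eq:Kbar}
\end{align}
We drop the non-negative terms $n_B(f_p+f_q)$ in Eq.~(\ref{eq:kin}) and use entropy conservation. This closes the equation for any $f_p$:
\begin{align}
 \dot Y\ge\frac{S}{s}-s\overline K\,Y^2,\qquad S\equiv\int_{\bm p,\bm q}K\,n_B ,
 \label{eq:ric}
\end{align}
where $S$ is the regeneration rate.

Our central result is that, for any starting time $t_1$ with $Y(t_1)=Y_1$, the present yield satisfies
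\begin{align}
 \frac1{Y_0}\le\frac{1}{Y_1+F}+D,
 \label{eq:main}
\end{align}
where
\begin{align}
 F=\int_{t_1}^{t_0}\frac Ss\,dt,\qquad D=\int_{t_1}^{t_0}s\overline K\,dt .
\end{align}
To prove it, take $Y_1>0$, let $Z(t)$ solve Eq.~(\ref{eq:ric}) as an equality with $Z(t_1)=Y_1$, and set $U(t)=Y_1+\int_{t_1}^t(S/s)\,dt'$. Subtraction gives
\begin{align}
 \frac{d}{dt}(Y-Z)\ge-s\overline K\,(Y+Z)(Y-Z),
\end{align}
so $Y\ge Z$ by Gr\"onwall's lemma. Moreover $\dot Z\le\dot U$, so $0<Z\le U$, and
\begin{align}
 \frac{d}{dt}\left(\frac1Z-\frac1U\right)
 =s\overline K-\frac Ss\left(\frac1{Z^2}-\frac1{U^2}\right)\le s\overline K .
\end{align}
Integrating from $t_1$, where $Z=U$, proves Eq.~(\ref{eq:main}). The case $Y_1=0$ follows by continuity. For $F=0$ the last step is the classic integration of the freeze-out equation~\cite{LW}. Here no thermal shape of $f_p$ has been assumed.

The bound is sharp. Consider an incoherent population with $p\ll m$, and let $m$ be small compared with the relaxation rates of the plasma. Then $K=4\sigma^2\eta/m$, with $\eta$ the true slope of $\varrho$. As $\sigma\to0$, the $\beta$ term, elastic scattering and regeneration are all of higher order, and Eq.~(\ref{eq:main}) becomes an equality. For $Y_1\gg1/D$ the yield is then $1/D$, independently of the initial state. A homogeneous coherent condensate leaves twice as much.

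To evaluate $D$, we write $s\,dt=-A\,dT$ with $A=s/(3c_s^2HT)$, where $c_s$ is the speed of sound. For an ideal gas $A=1.325\sqrt{g_*}M_P\le13.7M_P$. We take $A\le15M_P$, which allows for deviations of $c_s^2$ from $1/3$ except in a negligible interval at the QCD transition. Defining
\begin{align}
 {\cal I}(T_1)=\int_0^{T_1}\frac{\eta\,dT}{v_T},\qquad
 {\cal J}(T_1)=\int_0^{T_1}\beta\,dT,
\end{align}
we have $D\le15M_P(4\sigma^{3/2}{\cal I}+8\sigma^2{\cal J})$ by Eq.~(\ref{eq:mass}). With $m_\phi\ge\sqrt\sigma\,v$, Eq.~(\ref{eq:main}) becomes
\begin{align}
 \frac1{R_0}\le\frac{\xi}{m_\phi(Y_1+F)}
 +2.61\times10^{8}~{\rm GeV}\left(\sigma{\cal I}+2\sigma^{3/2}{\cal J}\right).
 \label{eq:R}
\end{align}
The remnant thus scales as $1/\sigma$, while the regenerated abundance scales as $\sigma^{5/2}$ for $m_0=0$. An allowed window exists only if the two curves cross below $R_0=1$. The same reasoning applies to a generic scalar $\chi$, with ${\cal O}=\chi^2/2$ and the corresponding $v$, $A$, ${\cal I}$ and ${\cal J}$.

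\bigskip
{\it Higgs portal interactions.---}
We now estimate ${\cal I}$ and ${\cal J}$ for the Standard Model. This step is a leading-order transport estimate and not a theorem, so we choose the approximations to overstate the dissipation. We use
\begin{align}
 v(T)^2=v^2\left(1-\frac{T^2}{T_c^2}\right),\qquad v_T^2=v(T)^2+\frac{T^2}{3},
\end{align}
with $T_c\simeq160$~GeV~\cite{DR}, and $v(T)=0$ above $T_c$. Below $T_c$ the masses are $m_i(T)=m_iv(T)/v$, and
\begin{align}
 \int_0^{T_c}\frac{dT}{v_T}=0.83,\qquad
 \int_0^{T_c}\frac{T\,dT}{m_i(T)v_T}=\frac{184~{\rm GeV}}{m_i}.
 \label{eq:ints}
\end{align}

A slow source $J$ for ${\cal O}$ shifts the Higgs mass parameter. It changes $m_i(T)^2$ by $-2J\,m_i^2/m_h^2$, so a particle of energy $E$ has $\partial_JE=-m_i^2/(m_h^2E)$. Let species $i$ have $g_i$ states, equilibrium distribution $n_i$, velocity $\bm u$ and relaxation rate $\Gamma_i$. Its departure from local equilibrium obeys
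\begin{align}
 (\partial_t+\bm u\cdot\nabla+\Gamma_i)\,\delta f_i=\frac{n_i(1\pm n_i)}{T}\,\partial_JE\;\partial_tJ .
\end{align}
Inserting the solution into $\delta\langle{\cal O}\rangle=\sum_ig_i\int_{\bm p}\partial_JE\,\delta f_i$ gives the transport peak,
\begin{align}
 \frac{\varrho}{\omega}=\sum_ig_i\int_{\bm p}\frac{n_i(1\pm n_i)}{T}\,
 \frac{(\partial_JE)^2\,\Gamma_i}{\Gamma_i^2+(\omega-\bm u\cdot\bm k)^2}.
\end{align}
For all $\omega$ and $k$ this is at most
\begin{align}
 \eta&=\sum_i\frac{c_iL_i}{\Gamma_i},\qquad c_i=\frac{g_i}{2\pi^2}\frac{m_i^4}{m_h^4},\\
 L_i&=\int_0^\infty dp\,\frac{p^2\,n_i(1\pm n_i)}{TE^2},
\end{align}
with $c_t=2.23$, $c_W=0.052$, $c_Z=0.043$ and $c_h=0.051$. Since $p^2dp/E^2\le dE$, $L_i$ is at most the occupation number at rest, which is below $1/2$ for fermions. For bosons, $n_i(1+n_i)\le T^2/E^2$ also gives $L_i\le\pi T/[4m_i(T)]$.

We take $\Gamma_{t,W,Z}=1$~GeV. This is below their vacuum widths, which are replaced by thermal scattering near $T_c$. For the Higgs boson we keep only the vacuum width, $4.1$~MeV, at $T<60$~GeV, and use $0.1$~GeV above. The latter is supplied by $hf\to Wf'$ alone. Its high-energy cross section $g^2/(8\pi v^2)$, multiplied by the density $3.3T^3$ of light left-handed fermions, is $0.2$~GeV at $T=60$~GeV and grows with $T$. The contributions to ${\cal I}(\infty)$, in GeV$^{-1}$, are as follows.

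(i) By Eq.~(\ref{eq:ints}), the top quark gives at most $0.93$, the $W$ and $Z$ together $0.16$, and the Higgs boson above $60$~GeV $0.59$.

(ii) At lower temperatures we use
\begin{align}
 \int_0^{T}dT'\,n_B\big(m_i(T')/T'\big)\le\frac{T^2}{m_i(T)}\,n_B\big(m_i(T)/T\big),
 \label{eq:low}
\end{align}
where $n_B(x)=1/(e^x-1)$. The Higgs boson below $60$~GeV then gives at most $0.29$.

(iii) Above $T_c$ the four components of $\Phi$ have $\partial_JE=1/(2E)$ and mass $m_\Phi\simeq0.55\sqrt{T^2-T_c^2}$, so $\eta\le T/(8\pi m_\Phi\Gamma)$. Taking $\Gamma=0.01T$, well below the parametric soft width $g^2T/\pi$~\cite{EL}, we obtain $0.12$.

(iv) Near $T_c$, soft transverse gauge fields are overdamped and must be treated separately, as for bubble-wall friction~\cite{Moore}. Each of the six modes has susceptibility $T(\partial_Jm_W^2)^2/[2(p^2+m_W^2)^2]$ and relaxes at the rate $8p(p^2+m_W^2)/(\pi m_D^2)$, with $m_D^2=11g^2T^2/6$. Integrating their ratio over momenta gives $\eta=3m_D^2T/[16\pi m_h(T)^4]$. The Higgs mass stays nonzero at the crossover~\cite{DR}, where it is of order $g^2T/\pi\simeq20$~GeV~\cite{EL}. Cutting off at $m_h(T)=15$~GeV gives $0.05$ from the broken side. We assign $0.2$ to the whole crossover.

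The sum is
\begin{align}
 {\cal I}(\infty)\lesssim2.3~{\rm GeV}^{-1}.
 \label{eq:Iest}
\end{align}
Equation~(\ref{eq:low}) likewise gives ${\cal I}(40~{\rm GeV})\lesssim0.04~{\rm GeV}^{-1}$, dominated by the Higgs boson. Below $8$~GeV the heavy particles have disappeared. The $b$ quark has $c_b\simeq8\times10^{-7}$, and rates of $0.1$~GeV give ${\cal I}(8~{\rm GeV})\lesssim10^{-6}~{\rm GeV}^{-1}$.

For $\beta$ we use the top of the Higgs resonance, $v^2/(m_h^3\Gamma_h)=7.6~{\rm GeV}^{-2}$, rounded up to $8~{\rm GeV}^{-2}$. This treats every pair as exactly resonant and ignores thermal broadening. Well above $T_c$ only a continuum remains, with $\beta={\cal O}(T^{-2})$. The values of ${\cal I}$ and ${\cal J}$ adopted from now on are listed in Table~\ref{tab}. Those of ${\cal I}$ exceed the estimates by more than a factor of four, to allow for the crudeness of the relaxation-time approximation.

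\begin{table*}[t]
\caption{Inputs and results of Eq.~(\ref{eq:R}). The integrals ${\cal I}$ and ${\cal J}$ are in GeV$^{-1}$. The last column is the largest value of the bound on $1/R_0$ in the stated range, evaluated with the adopted integrals.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$T_1$ & ${\cal I}$ (estimate) & ${\cal I}$ (adopted) & ${\cal J}$ (adopted) & $\sigma_F$ & range of $\sigma$ & bound on $1/R_0$\\
\hline
any & $2.3$ & $10$ & $2000$ & --- & $10^{-13}$ to $2.5\times10^{-10}$ & $0.67$\\
$40$ GeV & $0.04$ & $0.2$ & $320$ & $2\times10^{-10}$ & $2.5\times10^{-10}$ to $10^{-8}$ & $0.70$\\
$8$ GeV & $10^{-6}$ & $10^{-3}$ & $64$ & $7\times10^{-9}$ & $10^{-8}$ to $7\times10^{-8}$ & $0.66$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

{\it Case I: the remnant.---}
We choose $t_1$ as the last time at which $R=100$, and discard $F$. Equation~(\ref{eq:R}) with the first row of Table~\ref{tab} gives
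\begin{align}
 \frac1{R_0}\le0.01+\frac{\sigma}{3.8\times10^{-10}}+1.05\times10^{12}\sigma^{3/2}.
 \label{eq:caseI}
\end{align}
The inflaton is therefore overproduced for all $\sigma\le2.5\times10^{-10}$. At the freeze-in coupling $\sigma\simeq1.2\times10^{-10}$, recovered below, we find $R_0\ge3$. The estimate~(\ref{eq:Iest}) gives $R_0\gtrsim11$. Reaching $R_0=1$ there would require ${\cal I}(\infty)\gtrsim30~{\rm GeV}^{-1}$.

Equation~(\ref{eq:caseI}) holds for every $m_0^2\ge0$. A bare mass in fact multiplies its last two terms by $\sqrt\sigma\,v/m_\phi<1$. It also lowers the coupling needed for standard freeze-in, with the reheating temperature above all masses~\cite{LT,Bringmann}. The entire freeze-in line is thus excluded when the scalar is the inflaton of Eq.~(\ref{eq:V}).

{\it Case II: regeneration in the presence of the remnant.---}
At larger $\sigma$ the remnant alone may be acceptable, but it could then annihilate the regenerated quanta. Equation~(\ref{eq:main}) rules this out if we start late enough. We set $m_0=0$. Higgs decay, with width $\Gamma_{\phi\phi}=\sigma^2v^2/(8\pi m_h)$, contributes at least $\Gamma_{\phi\phi}m_h^2TK_1(m_h/T)/\pi^2$ to $S$, where $K_1$ is the modified Bessel function. With $x_1=m_h/T_1$,
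\begin{align}
 F\ge\frac{0.697\,\Gamma_{\phi\phi}M_P}{g_*^{3/2}m_h^2}\int_{x_1}^\infty x^3K_1(x)\,dx .
\end{align}
Taking $x_1\to0$ and $g_*\simeq90$ gives $F\simeq1.15\times10^{13}\sigma^2$. This equals the dark matter yield at $\sigma\simeq1.2\times10^{-10}$, in agreement with Ref.~\cite{KTW1}.

For finite $x_1$, the inequality $K_1(x)\ge\sqrt{\pi/(2x)}\,e^{-x}$ bounds the integral from below by $\sqrt{\pi/2}\,x_1^{5/2}e^{-x_1}[1+5/(2x_1)]$. This is $1.71$ at $T_1=40$~GeV and $2.3\times10^{-4}$ at $T_1=8$~GeV. With $g_*\le100$ we obtain $m_\phi F/\xi\ge(\sigma/\sigma_F)^{5/2}$, with the values of $\sigma_F$ in Table~\ref{tab}. They are rounded up to cover thermal shifts of $v$ and $m_h$, which are about $3\%$ at $40$~GeV.

If $R$ stays below $100$ after the temperature $T_1$, we apply Eq.~(\ref{eq:R}) from that moment. Otherwise we apply it from the last time at which $R=100$. In both cases
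\begin{align}
 \frac1{R_0}\le{}&0.01+\left(\frac{\sigma_F}{\sigma}\right)^{5/2}\nonumber\\
 &+2.61\times10^8~{\rm GeV}\left[\sigma{\cal I}(T_1)+2\sigma^{3/2}{\cal J}(T_1)\right].
\end{align}
The right-hand side is convex in $\ln\sigma$, so only the endpoints of an interval need to be checked. It equals $0.60$ and $0.70$ at the ends of the second range in Table~\ref{tab}, and $0.46$ and $0.65$ at the ends of the third. Together with Case I,
\begin{align}
 \Omega_\phi\ge1.4\,\Omega_{\rm DM}\quad{\rm for}\quad10^{-13}\le\sigma\le7\times10^{-8}.
 \label{eq:final}
\end{align}

At the upper end, $F$ is already about eighteen times the relativistic equilibrium yield. Beyond it we rely on the thermal calculation of Refs.~\cite{KTW1,KTW2}, which gives overproduction up to $\sigma\simeq2.7\times10^{-2}$. Invisible Higgs decays exclude $5.6\times10^{-3}<\sigma<6.5\times10^{-2}$~\cite{KTW1,ATLAS}. For $m_0=0$, no coupling between $10^{-13}$ and $6.5\times10^{-2}$ remains.

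\bigskip
{\it Validity of the kinetic description.---}
Equation~(\ref{eq:kin}) has been used only while $R\le100$. There $\langle\phi^2\rangle\le n/m(T)$ implies
\begin{align}
 \sigma\langle\phi^2\rangle\le\frac{100\,\xi s}{v\,v_T}\lesssim1.5\times10^{-8}\,T^2,
 \label{eq:small}
\end{align}
so the plasma responds linearly. For $\bar\omega\lesssim T$ the inflaton carries less than $10^{-3}$ of the energy, and the entropy it releases is negligible. Particle number is well defined if $m\gg H$, which holds for $T\ll0.2\sqrt\sigma M_P$. We assume that $R$ is still above $100$ when this regime begins. For $k=6$ and the couplings of Case I, the regime already includes the perturbative reheating temperature, $T_{\rm reh}\sim60\,\sigma M_P$~\cite{Garcia,KTW1}.

The $\phi^k$ interaction shifts $m^2$ by some $\delta m^2$ and changes the particle number at a rate of at most order $\delta m^2/m$. For $k=6$, $\delta m^2\lesssim90\lambda\langle\phi^2\rangle^2/M_P^2$, and Eq.~(\ref{eq:small}) gives
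\begin{align}
 \frac{\delta m^2}{mH}\lesssim7\times10^{-27}\sigma^{-5/2}\frac{T}{M_P}.
\end{align}
This is small in the above temperature range for $\sigma\ge10^{-13}$, which sets the lower end of Eq.~(\ref{eq:final}). Larger $k$ is more strongly suppressed. The case $k=4$, studied in Ref.~\cite{LY}, is not covered.

The plasma also induces an attractive interaction $-\chi_{\cal O}\sigma^2\phi^4/2$, where the static susceptibility is $\chi_{\cal O}\simeq v^2/m_h^2\simeq4$ in the broken phase. Its relative effect on $m^2$ is $\epsilon=6\chi_{\cal O}\sigma\langle\phi^2\rangle/v_T^2\lesssim10^{-6}$. At first order it conserves particle number. The second-order rate is at most of order $\epsilon^2m$, which is below about $0.05H$ wherever we have applied the bound.

Like Refs.~\cite{KTW1,KTW2}, we assume a spatially homogeneous population. If the velocity spread is below $\sqrt\epsilon\lesssim10^{-3}$, the attraction can cause clumping, unless a small repulsive quartic coupling of order $\sigma^2$ is present. We have not followed that nonlinear evolution. It would weight the integrand of $D$ by the clumping factor $\langle n^2\rangle/\langle n\rangle^2$. By Eq.~(\ref{eq:Iest}), the freeze-in solution could return only if this factor exceeded ten on average through the electroweak epoch.

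\bigskip
{\it Conclusion.---}
We have derived a sharp limit, Eq.~(\ref{eq:main}), on how much of a stable inflaton a thermal plasma can remove. It replaces the assumption of a vanishing initial abundance with a calculable floor, valid for any momentum distribution left by reheating. The floor is set by the friction of the plasma near the electroweak scale and rises as the coupling decreases.

For the Higgs portal, the remnant and the regenerated quanta together overproduce dark matter throughout the range~(\ref{eq:final}), including the proposed freeze-in point. This conclusion is conditional on homogeneous kinetics, on the absence of late entropy production, and on the spectral bounds of Table~\ref{tab}, which we have estimated but not proved. Inflaton dark matter from regeneration then requires an additional ingredient, such as dilution, strong clumping, or a plasma that relaxes much more slowly than that of the Standard Model.

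\end{document}
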